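\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\1}{\mathbf 1}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\fr}{\mathfrak r}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Optimal multilevel stochastic approximation]{Optimal central limit theorems for multilevel stochastic approximation}
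\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove central limit theorems for a multilevel stochastic approximation scheme that averages Newton updates. The function only has to be differentiable at its zero, an assumption under which Ruppert-Polyak averaging can fail. We also prove matching lower bounds for all adaptive algorithms. In the slow regime the error at cost $N$ is asymptotically centred Gaussian on the scale $\eta N^{-\fr}$ for any prescribed $\eta>0$, and no algorithm achieves $o(N^{-\fr})$ for all problems. In the critical and the fast regime the scheme attains the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a random variable and $F$ a product measurable $\R^d$-valued function such that
\[
f(\theta)=\E[F(\theta,U)]\qquad(\theta\in\R^d)
\]
is well-defined. The task is to compute a zero $\theta^*$ of $f$ when only approximations $F_1,F_2,\dots$ of $F$, of increasing cost, can be simulated. Problems posed on a closed set with $\theta^*$ in its interior are included by composing with a projection.

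The standard tool is the Robbins-Monro scheme \cite{RM51} with the averaging of Ruppert \cite{Rup88} and Polyak \cite{PJ92}. It was combined with the multilevel method of Giles \cite{Gil08} by Frikha \cite{Fri16} and by Dereich and M\"uller-Gronbach \cite{DM19}; see \cite{CFLP} for later limit theorems in the context of risk measures. The work closest to ours is that of Dereich \cite{Der19}. He proves a general central limit theorem for Ruppert-Polyak averages and deduces multilevel versions in the slow and the critical regime \cite[Theorems 1.2, 1.8 and 1.11]{Der19}. All three results assume that $f$ is linear at $\theta^*$ up to an error $\cO(|\theta-\theta^*|^{1+\lambda})$ for some $\lambda>0$, and the admissible parameters depend on $\lambda$. Whether other algorithms can do better is not addressed there.

This article makes three contributions. First, we remove the H\"older condition. This requires a change of the scheme, as we show by an example. Second, we treat all orders $\alpha,\beta>0$ of bias and variance. In the slow regime, under the assumptions of \cite{Der19}, the asymptotic bias and the oscillating prefactors disappear and the constant becomes arbitrarily small. Third, we show that no adaptive algorithm improves on our results. With $\fr=\alpha/(2\alpha-\beta+1)$ and constants defined below, the outcome is as follows.

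\begin{center}\small
\begin{tabular}{llll}
regime & range & error at cost $N$ & converse\\ \hline
slow & $\beta<\min(1,2\alpha)$ & $\eta N^{-\fr}$, any $\eta>0$ & $o(N^{-\fr})$ impossible\\
critical & $\beta=1$, $\alpha\ge\frac12$ & $\frac{\sqrt{\kappa_C}}{2\alpha}N^{-1/2}\log_MN$ & constant optimal\\
fast & $\beta>1$, $\alpha>\frac12$ & $S\,N^{-1/2}$ & constant optimal\\
remaining & all other cases & $\cO(N^{-\alpha})$ & order optimal
\end{tabular}
\end{center}

In the last row we determine only the order and prove no limit law. As in \cite{Der19}, the upper bounds hold on the event that a basic iteration converges to $\theta^*$.

Several ingredients are classical. Newton gains with an estimated derivative were introduced for unbiased observations by Venter \cite{Ven67}, Lai and Robbins \cite{LR79} and Wei \cite{Wei87}. Tying the width of a difference quotient to the residual is the idea of Steffensen's method. Richardson-Romberg extrapolation is used in \cite{Gil08,LP17} and, for stochastic approximation, in \cite{FH15}. The allocation of samples to levels is that of \cite{Gil08,RG15}. The lower bounds use Gaussian priors and a two-point argument in the spirit of Brown and Low \cite{BL96}. For deterministic hierarchies in convex optimisation, Paing and Jacot \cite{PJ26} prove a lower bound analogous to Theorem~\ref{thm:lower}(iv).

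We use the Landau symbols, and $a_n\asymp b_n$ means that $a_n=\cO(b_n)$ and $b_n=\cO(a_n)$. Statements in probability or in law \emph{on} an event $A$ refer to $\P(\,\cdot\,|A)$. Pathwise statements hold up to nullsets and may involve random constants. We write $\dagger$ for transposition and $H^{-\dagger}=(H^{-1})^\dagger$.

\subsection{CLT for averaged Newton updates}

\begin{defi}
We call $\theta^*$ a \emph{regular zero} of $f$ if there is an invertible matrix $H$ with $f(\theta)=H(\theta-\theta^*)+o(|\theta-\theta^*|)$ as $\theta\to\theta^*$.
\end{defi}

Every contracting zero in the sense of \cite{Der19} is regular. Given a filtration $(\cF_n)$, let $(\theta_n)$ and $(R_n)$ be adapted, let $(G_n)$ be predictable and matrix-valued, and let $(D_n)$ be martingale differences with finite conditional second moments. For weights $b_n>0$ with partial sums $\bar b_n$ we consider the recursion
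\begin{equation}\label{eq:rec}
\theta_n=\theta_{n-1}-\frac{b_n}{\bar b_n}\,G_n\bigl(f(\theta_{n-1})+R_n+D_n\bigr).
\end{equation}
It makes $\theta_n$ the weighted average of the Newton updates $\theta_{k-1}-G_k(f(\theta_{k-1})+R_k+D_k)$, $k\le n$.

\begin{theorem}\label{thm:gen}
Let $\theta^*$ be a regular zero, $A$ an event of positive probability, $\eps_n>0$ and $a_n=\bar b_n\eps_n$. Assume the following.
\begin{enumerate}
\item[(A)] \emph{Growth.} One has $\bar b_n\to\infty$ and $\bar b_{n+1}=\cO(\bar b_n)$, and there are $C,\kappa>0$ with $a_k/a_n\le C(\bar b_k/\bar b_n)^\kappa$ for $k\le n$.
\item[(B)] \emph{Dynamics.} On $A$, $\theta_n\to\theta^*$, $G_n\to H^{-1}$, and \eqref{eq:rec} holds for all large $n$.
\item[(C)] \emph{Size of the perturbations.} On $A$,
\[
\sum_{k=1}^nb_k|R_k|=\cO(a_n)\quad\text{and}\quad\sum_{k=1}^nb_k^2\,\E[|D_k|^2|\cF_{k-1}]=\cO(a_n^2).
\]
\end{enumerate}
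Then, on $A$, $\theta_n-\theta^*=\cO_P(\eps_n)$ and
\begin{equation}\label{eq:lin}
\theta_n-\theta^*=-H^{-1}\frac1{\bar b_n}\sum_{k=1}^nb_k(R_k+D_k)+o_P(\eps_n).
\end{equation}
Assume in addition:
\begin{enumerate}
\item[(D)] \emph{Diffusivity.} On $A$, in probability, $a_n^{-2}\sum_{k\le n}b_k^2\,\cov(D_k|\cF_{k-1})$ tends to a deterministic matrix $\Gamma$, and for every $\eps>0$
\[
a_n^{-2}\sum_{k=1}^nb_k^2\,\E[\1_{\{b_k|D_k|>\eps a_n\}}|D_k|^2|\cF_{k-1}]\to0.
\]
\end{enumerate}
Then, on $A$,
\[
\eps_n^{-1}\Bigl(\theta_n-\theta^*+H^{-1}\frac1{\bar b_n}\sum_{k=1}^nb_kR_k\Bigr)\Rightarrow\cN(0,H^{-1}\Gamma H^{-\dagger}).
\]
\end{theorem}

The proof is given in Section~\ref{sec:gen}. The centring and the limit law are those of \cite[Theorem 1.2]{Der19}, but the H\"older condition and the hypothesis on the linearisation error made there are absent. The theorem concerns a different recursion and asks $a_n$ to grow at least like a power of $\bar b_n$, so it does not formally contain that result. The next statement, proved in Section~\ref{sec:RP}, shows why the recursion has to be changed.

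\begin{prop}\label{prop:RP}
Let $g\in C^1(\R)$ vanish on $(-\infty,0]$ and satisfy $0\le g'\le\frac12$, and let $f(\theta)=-\theta+g(\theta)$. Let $\gamma_n\in(0,1]$ decrease to zero with $n\gamma_n\to\infty$. Let $\delta_n>0$ satisfy $\delta_{n-1}/\delta_n=1+\cO(1/n)$ and be bounded by a negative power of $n$ for large $n$. For independent centred Gaussian variables $D_n$ with $\E[D_n^2]\asymp\delta_n^2/\gamma_n$ put
\[
\theta_0=0,\qquad\theta_n=\theta_{n-1}+\gamma_n(f(\theta_{n-1})+D_n),
\]
and let $\bar\theta_n$ be the average with weights $b_n=n^\rho$, $\rho>-1$. Then $\theta_n\to0$ almost surely, and there is $c>0$ with $\P(\bar\theta_n\ge c\,g(\delta_n))\ge c$ for all large $n$.
\end{prop}

\begin{rem}[Failure of Ruppert-Polyak averaging]
The multilevel schemes of \cite{Der19} take this form when $F_k(\theta,U)$ equals $f(\theta)$ plus Gaussian noise with independent increments in $k$. Their normalisation is then of order $\eps_n=\delta_n/\sqrt{n\gamma_n}$, with $\gamma_n=n^{-\psi}$ and $\psi<1$. If $g(\theta)=\theta/\log(1/\theta)$ for small $\theta>0$, then $g(\delta_n)/\eps_n\to\infty$. So for this $C^1$-function the normalised error is not even tight, for any of the parameters allowed in \cite[Theorems 1.8 and 1.11]{Der19}.
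\end{rem}

\subsection{The multilevel scheme}

Let $F_k$ be product measurable with $F_k(\theta,U)$ integrable. We put $F_0=0$, $\Delta_k=F_k-F_{k-1}$ and $V_k(\theta)=\cov(\Delta_k(\theta,U))$. One simulation of $\Delta_k(\theta,U)$ has a known cost $C_k(\theta)>0$, measurable in $\theta$. The following assumptions are those of \cite{Der19}.

\begin{defi}
Let $M>1$ and $\alpha,\beta,\kappa_C>0$. The approximations have \emph{order $(\alpha,\beta)$} if the following holds. There is a sequence $\alpha_k\to\alpha$ such that, as $\theta\to\theta^*$ (equality allowed) and $k\to\infty$,
\begin{gather}
\E[F_k(\theta,U)]-f(\theta)=\cO(M^{-\alpha_kk}),\tag{BIAS$^*$}\\
M^{\beta k}V_k(\theta)\to\Gamma,\qquad M^{-k}C_k(\theta)\to\kappa_C.\tag{LIM}
\end{gather}
Further, there are $q>2$, $C>0$ and a neighbourhood $\cD$ of $\theta^*$ such that, for $\theta\in\cD$ and $k\in\N$,
\begin{equation}
\E\bigl[|\Delta_k(\theta,U)-\E[\Delta_k(\theta,U)]|^q\bigr]^{2/q}\le CM^{-\beta k},\qquad C_k(\theta)\le CM^k.\tag{TAIL}
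\end{equation}
\end{defi}

In two of the regimes we need the stronger condition that, for some unknown $\mu\in\R^d$,
\begin{equation}
\lim_{\theta\to\theta^*,\,k\to\infty}M^{\alpha k}\bigl(\E[F_k(\theta,U)]-f(\theta)\bigr)=\mu.\tag{BIAS}
\end{equation}

\begin{algo}\label{algo}
The parameters are budgets $0=T_0<T_1<\cdots$ with increments $K_n=T_n-T_{n-1}$, accuracies $s_n\in\N$, allocations $p_{n,k}\ge0$ and a weight $w\ge1$. We put $w_{n,k}=1$ for $k<s_n$ and $w_{n,s_n}=w$. We are also given a starting value $\theta_0$ and a random \emph{pilot sequence} $(\zeta_n)$, independent of all samples drawn below. Step $n$ has three parts.
\begin{enumerate}
\item[(a)] \emph{Gain.} Let $J_n=\lceil e^{\sqrt n}\rceil$. Let $\hat f_n(\theta)$ be the sum over $k\le\lceil\sqrt n\rceil$ of the means of $J_n$ fresh simulations of $\Delta_k(\theta,U)$. Compute $y_n=\hat f_n(\zeta_n)$, $h_n=\frac1n+|y_n|$ and the matrix $\hat H_n$ with columns
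\[
h_n^{-1}\bigl(\hat f_n(\zeta_n+h_ne_i)-y_n\bigr),\qquad i=1,\dots,d.
\]
Let $G_n=\hat H_n^{-1}$ if the inverse exists, and $G_n=0$ otherwise.
\item[(b)] \emph{Sampling.} With $N_{n,k}=\max(1,\lceil K_np_{n,k}\rceil)$ and fresh copies $U_{n,k,l}$ of $U$ compute
\[
Z_n=\sum_{k=1}^{s_n}\frac{w_{n,k}}{N_{n,k}}\sum_{l=1}^{N_{n,k}}\Delta_k(\theta_{n-1},U_{n,k,l}).
\]
\item[(c)] \emph{Update.} Let $\theta_n$ be the Euclidean projection of $\theta_{n-1}-\frac{K_n}{T_n}G_nZ_n$ onto the closed ball with centre $\zeta_n$ and radius $\sqrt{h_n}$.
\end{enumerate}
We denote by $\cost_n$ the cost of all simulations in the first $n$ steps, including those for $\zeta_1,\dots,\zeta_n$.
\end{algo}

\emph{Standing assumptions.} In Theorems~\ref{thm:slow}--\ref{thm:rest}, $\theta^*$ is a regular zero and the approximations have order $(\alpha,\beta)$. The event
\[
A=\{\zeta_n\to\theta^*\}
\]
has positive probability, and on $A$ the cost of $\zeta_1,\dots,\zeta_n$ is $o(T_n)$. Except in Theorem~\ref{thm:rest} we take $T_n=\exp(n^{2/3})$ for $n\geq1$. Except in Theorem~\ref{thm:fast} the allocation is determined by numbers $v_n>0$ through
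\begin{equation}\label{eq:alloc}
p_{n,k}=\frac{W_n}{v_n}\,w_{n,k}M^{-\frac{1+\beta}2k},\qquad W_n=\sum_{k=1}^{s_n}w_{n,k}M^{\frac{1-\beta}2k}.
\end{equation}

\begin{rem}[Choice of the pilot]
No rate of convergence is required of the pilot. One may take the unaveraged iterates in \cite[Theorems 1.8 and 1.11]{Der19}, whose cost on $A$ is polynomial in $n$. Then $A$ is precisely the event on which those theorems are stated, so every problem covered by them is covered below.
\end{rem}

\subsection{The slow regime}

\begin{theorem}\label{thm:slow}
Let $\beta<\min(1,2\alpha)$, assume \textup{(BIAS)} and let $\fr=\frac\alpha{2\alpha-\beta+1}$. Given $\eta>0$, choose
\[
w=\frac1{1-M^{-\alpha}},\quad v_n=(2-2\fr)\eta^2T_n^{1-2\fr},\quad s_n=\max\bigl(1,\lfloor\log_M(\kappa_sT_n^{\fr/\alpha})\rfloor\bigr),
\]
where $\kappa_s>0$ satisfies $2\kappa_Cw^2\kappa_s^{1-\beta}\le\eta^2(1-M^{-(1-\beta)/2})^2$. Then, on $A$, $\cost_n\le T_n$ for all large $n$ and
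\[
\frac{\theta_n-\theta^*}{\eta\,T_n^{-\fr}}\Rightarrow\cN(0,H^{-1}\Gamma H^{-\dagger}).
\]
\end{theorem}

In \cite[Theorem 1.8]{Der19} the rate is the same, but for $\mu\ne0$ and $\Gamma\neq0$ bias and fluctuation cannot both be made small. The gain in the constant is due to the extrapolation weight $w$.

\subsection{The critical regime}

\begin{theorem}\label{thm:crit}
Let $\beta=1$, and let either $\alpha>\frac12$ or $\alpha_k=\alpha=\frac12$ for all $k$. Choose $w=1$,
\[
s_n=\min\{k\in\N:M^{-\alpha_kk}\le T_n^{-1/2}(\log T_n)^{7/8}\}\quad\text{and}\quad v_n=\kappa_Cs_n^2.
\]
Then, on $A$, $\cost_n\sim T_n$ and
\begin{equation}\label{eq:crit}
\frac{\theta_n-\theta^*}{\eps_n}\Rightarrow\cN(0,H^{-1}\Gamma H^{-\dagger}),\quad\text{where }\ \eps_n=\frac{\sqrt{\kappa_C}}{2\alpha}\,\frac{\log_MT_n}{\sqrt{T_n}}.
\end{equation}
\end{theorem}

This is the best constant available in \cite[Theorem 1.11]{Der19}, where the H\"older condition and $\alpha>\frac12$ are required.

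\subsection{The fast regime and the remaining cases}

In the fast regime the best allocation depends on unknown quantities, and the scheme estimates them.

\begin{theorem}\label{thm:fast}
Let $\beta>1$, $\alpha>\frac12$ and $\Gamma\ne0$. Suppose that all $V_k(\cdot)$ and $C_k(\cdot)$ are continuous at $\theta^*$ and that $V_k:=V_k(\theta^*)\ne0$. Put
\begin{equation}\label{eq:S}
c_k=C_k(\theta^*),\qquad\sigma_k^2=\tr(H^{-1}V_kH^{-\dagger}),\qquad S=\sum_{k=1}^\infty\sigma_k\sqrt{c_k}.
\end{equation}
Choose $w=1$ and $s_n=\lceil a\log_MT_n\rceil$ with $\frac1{2\alpha}<a<1$. In part \textup{(a)} also compute, for $k\le s_n$, the mean $\hat V_{n,k}$ of $J_n$ independent copies of $\frac12(X-X')(X-X')^\dagger$, where $X,X'$ are fresh simulations of $\Delta_k(\zeta_n,U)$. With $\hat\sigma_{n,k}^2=\tr(G_n\hat V_{n,k}G_n^\dagger)$ and $0/0=0$ let
\[
p_{n,k}=\frac{\hat\sigma_{n,k}\,C_k(\zeta_n)^{-1/2}}{\sum_{j\le s_n}\hat\sigma_{n,j}\,C_j(\zeta_n)^{1/2}}.
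\]
Then, on $A$, $\cost_n\sim T_n$ and
\[
\sqrt{T_n}\,(\theta_n-\theta^*)\Rightarrow\cN(0,H^{-1}\Gamma^*H^{-\dagger}),\quad\text{where }\ \Gamma^*=S\sum_{k=1}^\infty\frac{\sqrt{c_k}}{\sigma_k}V_k.
\]
The limit covariance has trace $S^2$.
\end{theorem}

\begin{theorem}\label{thm:rest}
Let $2\alpha\le\min(\beta,1)$ and $(\alpha,\beta)\ne(\frac12,1)$, and assume \textup{(BIAS)}. Choose $T_n=2^n$, $w=(1-M^{-\alpha})^{-1}$, $s_n=\lceil\log_MT_n\rceil$ and $v_n=W_n^2$. Then, on $A$, $\cost_n=\cO(T_n)$ and $\theta_n-\theta^*=\cO_P(T_n^{-\alpha})$.
\end{theorem}

Theorems~\ref{thm:slow}--\ref{thm:rest} are proved in Sections~\ref{sec:tech} and~\ref{sec:ml}.

\subsection{Lower bounds}

Fix an invertible $H$ and a positive semidefinite $\Gamma\ne0$. Let $V_k=M^{-\beta k}\Gamma$ and $c_k=\kappa_CM^k$. In part (iii) below we allow, more generally, all nonzero positive semidefinite $V_k$ and all $c_k>0$ with $M^{\beta k}V_k\to\Gamma$ and $M^{-k}c_k\to\kappa_C$. Let $\X$ be the Banach space of $\R^d$-valued sequences $x$ with $M^{\alpha k}x_k\to0$, normed by $\sup_kM^{\alpha k}|x_k|$. To $x\in\X$ we associate the problem
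\[
\Delta_k(\theta,U)=\1_{\{k=1\}}H\theta+x_k+V_k^{1/2}\xi_k,\qquad C_k(\theta)=c_k,
\]
where $U=(\xi_k)$ consists of independent standard normal vectors and $F=\lim_kF_k$. Here $f$ is affine, its zero is $\theta^*(x)=-H^{-1}\sum_kx_k$, and (BIAS), (LIM) and (TAIL) hold.

\begin{defi}
A \emph{method with budgets $T_n\to\infty$} is a sequence of procedures of the following kind. The $n$-th procedure performs finitely many simulations of increments $\Delta_k(\theta,U)$, each with a fresh copy of $U$, and returns an estimate $\hat\theta_n$. The levels, the points, the decision to stop and the estimate are measurable functions of the previous outcomes and an independent random seed. They may depend on all data except $x$. We require that $\P_x(\cost_n>(1+\eps)T_n)\to0$ for all $x\in\X$ and $\eps>0$.
\end{defi}

Thus the approximations are accessed through their increments, as in the cost model of \cite{Der19}. The schemes above are such methods, after rescaling the budgets in Theorem~\ref{thm:rest}. An independent run of $-H^{-1}\hat f_n(0)$ serves as a pilot with $\P(A)=1$.

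\begin{theorem}\label{thm:lower}
Every method with budgets $(T_n)$ has the following properties.
\begin{enumerate}
\item[(i)] If $\beta<1$ and $\beta\le2\alpha$, there is $x\in\X$ for which $T_n^{\fr}(\hat\theta_n-\theta^*(x))$ does not tend to zero in probability.
\item[(ii)] Let $\beta=1$, let $\eps_n$ be as in \eqref{eq:crit} and $Y\sim\cN(0,H^{-1}\Gamma H^{-\dagger})$. For every closed convex set $B=-B$ there is $x\in\X$ with
\[
\liminf_{n\to\infty}\P_x\bigl(\hat\theta_n-\theta^*(x)\in\eps_nB\bigr)\le\P(Y\in B).
\]
\item[(iii)] If $\beta>1$ and $S$ is as in \eqref{eq:S}, there is $x\in\X$ with
\[
\sup_{L>0}\,\limsup_{n\to\infty}\E_x\bigl[\min(T_n|\hat\theta_n-\theta^*(x)|^2,L)\bigr]\ge S^2.
\]
\item[(iv)] For all $\alpha,\beta>0$ and every positive sequence $\eps_n=o(T_n^{-\alpha})$ there is $x\in\X$ for which $\eps_n^{-1}(\hat\theta_n-\theta^*(x))$ does not tend to zero in probability.
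\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:lower}.

\begin{rem}[Optimality]
The problem $x$ does not depend on $n$, so the bounds also exclude limit theorems that are not uniform in the problem. Suppose that the normalised error of a method converges to $\cN(0,\Lambda)$ for all $x$. In the critical regime, (ii) applied to slabs gives $\Lambda\ge H^{-1}\Gamma H^{-\dagger}$ in the order of quadratic forms. In the fast regime, (iii) gives $\tr\,\Lambda\ge S^2$. In the slow regime every positive constant is attained and, by (i), zero is not.
\end{rem}

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

We may assume that $\theta^*=0$. By (A), $a_k\le Ca_n$ for $k\le n$ and $\bar b_n^\kappa=\cO(a_n)$. The numbers $\rho_n=b_n/\bar b_{n-1}$, $n\ge2$, are bounded. Put
\[
\Xi_n=\sum_{k=1}^nb_kG_k(R_k+D_k),\qquad Q_n=\sum_{k=2}^n\rho_k\Bigl(\frac{\bar b_n}{\bar b_k}\Bigr)^{\kappa/2}|\Xi_{k-1}|.
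\]

1) \emph{Tightness.} For $L>0$ let $\tau_L$ be the first $n$ with $\|G_n\|>L$ or $\sum_{k\le n}b_k^2\,\E[|D_k|^2|\cF_{k-1}]>La_n^2$. This time is predictable. By (B) and (C) the events
\[
A_L=A\cap\{\tau_L=\infty\}\cap\Bigl\{\sum_{k\le n}b_k|R_k|\le La_n\text{ for all }n\Bigr\}
\]
increase to $A$. The martingale $\sum_{k\le n}\1_{\{k<\tau_L\}}b_kG_kD_k$ has second moment at most $C^2L^3a_n^2$. Hence $\E[\1_{A_L}|\Xi_n|]=\cO(a_n)$, and (A) gives
\[
\E[\1_{A_L}Q_n]=\cO\Bigl(a_n\sum_{k=2}^n\rho_k(\bar b_k/\bar b_n)^{\kappa/2}\Bigr)=\cO(a_n).
\]
The last sum is bounded by comparison with $\bar b_n^{-\kappa/2}\int_0^{\bar b_n}t^{\kappa/2-1}\,dt$. So $\Xi_n$ and $Q_n$ are $\cO_P(a_n)$ on $A$.

2) \emph{The linearisation error.} Let $z_n=\bar b_n\theta_n+\Xi_n$. On $A$, for large $n$, (B) yields
\[
z_n-z_{n-1}=b_n\bigl(\theta_{n-1}-G_nf(\theta_{n-1})\bigr)=o(b_n|\theta_{n-1}|).
\]
Thus for every $\delta>0$ there is a random $n_0$ such that
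\[
|z_n|\le(1+\delta\rho_n)|z_{n-1}|+\delta\rho_n|\Xi_{n-1}|\qquad(n>n_0).
\]
Since $(\rho_n)$ is bounded, $1+\delta\rho_n\le(1+\rho_n)^{\kappa/2}=(\bar b_n/\bar b_{n-1})^{\kappa/2}$ for all $n$ if $\delta$ is small. Iterating, we get
\[
|z_n|\le(\bar b_n/\bar b_{n_0})^{\kappa/2}|z_{n_0}|+\delta Q_n.
\]
The first term is $o(a_n)$ and $\delta$ is arbitrary. Hence $z_n=o_P(a_n)$ and $\theta_n=\cO_P(\eps_n)$ on $A$.

3) \emph{Synthesis.} On $A$ one has $G_k\to H^{-1}$ and $a_n\to\infty$. By (C), therefore, $\sum_{k\le n}b_k(G_k-H^{-1})R_k=o(a_n)$, and the sum $\langle m\rangle_n$ of the conditional second moments of the increments of $m_n=\sum_{k\le n}b_k(G_k-H^{-1})D_k$ is $o(a_n^2)$. Stopping before $\langle m\rangle$ exceeds $t$ shows that
\[
\P(A\cap\{|m_n|>s\})\le t/s^2+\P(A\cap\{\langle m\rangle_n>t\}),
\]
so $m_n=o_P(a_n)$ on $A$. This proves \eqref{eq:lin}. Under (D) the central limit theorem follows from Lemma~\ref{le:clt} with $X_k=b_kD_k$.\qed

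\section{Technical estimates for the multilevel scheme}\label{sec:tech}

We work under the standing assumptions, with $\theta^*=0$ and either choice of $(T_n)$. For $T_n=\exp(n^{2/3})$ one has
\begin{equation}\label{eq:K}
K_n/T_n\sim\tfrac23n^{-1/3}=\tfrac23(\log T_n)^{-1/2}.
\end{equation}
The pilot and part (a) do not involve $(\theta_n)$. We let $\cF_0$ be generated by them, for all steps, and $\cF_n$ by $\cF_0$ and the samples of part (b) up to step $n$. In particular, $G_n$ and $N_{n,k}$ are $\cF_0$-measurable. Put
\[
D_n=\1_{\cD}(\theta_{n-1})\bigl(Z_n-\E[Z_n|\cF_{n-1}]\bigr),\qquad R_n=Z_n-f(\theta_{n-1})-D_n.
\]

\begin{lemma}\label{le:gain}
On $A$ one has $h_n\to0$, $|\zeta_n|=\cO(h_n)$, $G_n\to H^{-1}$ and $\theta_n\to0$. The matrices $G_1,\dots,G_n$ cost $\exp(\cO(\sqrt n))=o(T_n)$.
\end{lemma}

\begin{proof}
For $\theta\in\cD$ the variance of $\hat f_n(\theta)$ is $\cO(1/J_n)$ by (TAIL). We apply Chebyshev's inequality, conditionally on the evaluation point, and the Borel-Cantelli lemma. Almost surely, for large $n$, each evaluation at a point of $\cD$ is then within $n^{-2}$ of its conditional mean. Along points tending to $0$ the bias is $\cO(M^{-\alpha\sqrt n/2})$ by (BIAS$^*$).

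On $A$ we thus have $y_n=f(\zeta_n)+\cO(n^{-2})$, so $h_n\to0$. Since $H$ is invertible, $|\zeta_n|=\cO(|f(\zeta_n)|)=\cO(h_n)$. All $d+1$ evaluation points are therefore $\cO(h_n)$, and differentiability at $0$ gives
\[
\hat f_n(\zeta_n+h_ne_i)-y_n=h_nHe_i+o(h_n)+\cO(n^{-2}).
\]
As $h_n\ge1/n$, we get $\hat H_n\to H$. Next, $|\theta_n|\le|\zeta_n|+\sqrt{h_n}\to0$. The cost bound follows from (TAIL).
\end{proof}

Suppose that $s_n\to\infty$. Then, on $A$,
\begin{equation}\label{eq:bias}
R_n=\begin{cases}\cO(M^{-\alpha_{s_n}s_n})&\text{if }w=1,\\ o(M^{-\alpha s_n})&\text{if }w=(1-M^{-\alpha})^{-1}\text{ and (BIAS) holds.}\end{cases}
\end{equation}
Indeed, write $\mathfrak b_k=\E[F_k(\cdot,U)]-f$. For large $n$ one has $R_n=w\,\mathfrak b_{s_n}(\theta_{n-1})-(w-1)\,\mathfrak b_{s_n-1}(\theta_{n-1})$, and in the second case $w-(w-1)M^\alpha=0$.

\begin{prop}\label{prop:main}
Let $\eps_n=c\,T_n^{-r}(\log T_n)^b$ with $c>0$, $r\in(0,\frac12]$ and $b\in\{0,1\}$. Suppose that, on $A$,
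\begin{equation}\label{eq:h1}
R_n=o(\eps_n)\quad\text{and}\quad K_n\sum_{k=1}^{s_n}\frac{M^{-\beta k}}{N_{n,k}}=\cO(T_n\eps_n^2).
\end{equation}
Then $\theta_n=\cO_P(\eps_n)$ on $A$. If, moreover, $T_n=\exp(n^{2/3})$ and, on $A$,
\begin{equation}\label{eq:h2}
\frac{K_n\,\cov(D_n|\cF_{n-1})}{(2-2r)T_n\eps_n^2}\to\Gamma'
\end{equation}
for a deterministic $\Gamma'$, then $\eps_n^{-1}\theta_n\Rightarrow\cN(0,H^{-1}\Gamma'H^{-\dagger})$ on $A$.
\end{prop}

\begin{proof}
We verify the assumptions of Theorem~\ref{thm:gen} for $b_n=K_n$ and $a_n=T_n\eps_n$. Property (A) holds with $\kappa=\frac12$. Given $\cF_{n-1}$, $D_n$ is a sum of independent centred terms. The inequalities of Marcinkiewicz-Zygmund and Minkowski, together with (TAIL) and \eqref{eq:h1}, give on $A$
\begin{equation}\label{eq:q}
\E[|D_n|^q|\cF_{n-1}]^{2/q}=\cO\Bigl(\sum_{k=1}^{s_n}\frac{M^{-\beta k}}{N_{n,k}}\Bigr)=\cO(T_n\eps_n^2/K_n).
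\end{equation}

1) \emph{Verification of \textup{(B)}.} By Lemma~\ref{le:gain} it remains to show that, on $A$, the projection is eventually inactive. The right-hand side of \eqref{eq:q} decays faster than every power of $n$, and so does $R_n$. The conditional Borel-Cantelli lemma gives a random $C_0$ with $|G_n(R_n+D_n)|\le C_0n^{-2}$ for large $n$.

Let $\gamma_n=K_n/T_n$ and let $\theta_n'$ be the point before projection. Since $G_nf(\theta_{n-1})=\theta_{n-1}+o(|\theta_{n-1}|)$, we have for large $n$
\[
|\theta_n'|\le(1-\gamma_n/2)|\theta_{n-1}|+C_0\gamma_nn^{-2}.
\]
By Lemma~\ref{le:gain} the ball in (c) eventually contains the ball of radius $\frac12\sqrt{h_n}\ge\frac12n^{-1/2}$ around $0$. In particular, $|\theta_n|\le|\theta_n'|$. As $n\gamma_n\to\infty$, one has $(1-\gamma_n/2)(1-1/n)^{-2}+\gamma_n/4\le1$ for large $n$. By induction, $|\theta_n'|\le C_1n^{-2}$ for large $n$, with a suitable $C_1\ge4C_0$. Hence $\theta_n=\theta_n'$ eventually.

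2) \emph{Verification of \textup{(C)}.} One has $\sum_{k\le n}K_k\eps_k=\cO(a_n)$ and $\sum_{k\le n}K_kT_k\eps_k^2=\cO(a_n^2)$. So (C) follows from \eqref{eq:h1} and \eqref{eq:q}, and even $\sum_{k\le n}K_k|R_k|=o(a_n)$. This proves the first assertion.

3) \emph{Verification of \textup{(D)}.} Now $K_n=o(T_n)$. Comparison with an integral gives $(2-2r)\sum_{k\le n}K_kT_k\eps_k^2\sim a_n^2$, so \eqref{eq:h2} implies the convergence of the covariances. Moreover, $\max_{k\le n}K_kT_k\eps_k^2=o(a_n^2)$. By \eqref{eq:q},
\[
\sum_{k=1}^nK_k^q\,\E[|D_k|^q|\cF_{k-1}]=\cO\Bigl(\sum_{k=1}^n(K_kT_k\eps_k^2)^{q/2}\Bigr)=o(a_n^q),
\]
which implies the Lindeberg condition. The centring in Theorem~\ref{thm:gen} is $o(\eps_n)$ by step 2).
\end{proof}

\begin{lemma}\label{le:alloc}
Let $s_n\to\infty$ and let $p_{n,k}$ be given by \eqref{eq:alloc}. Then
\[
K_n\sum_{k=1}^{s_n}M^{-\beta k}/N_{n,k}\le v_n,
\]
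and on $A$ part \textup{(b)} of step $n$ costs $\cO(K_nW_n^2/v_n+M^{s_n})$. If $\beta\le1$ and $K_np_{n,s_n}\to\infty$, then on $A$ this cost is equivalent to $\kappa_CK_nW_n^2/v_n$, and $v_n^{-1}K_n\,\cov(D_n|\cF_{n-1})\to\Gamma$.
\end{lemma}

\begin{proof}
The numbers $\pi_{n,k}=w_{n,k}M^{(1-\beta)k/2}/W_n$, $k\le s_n$, sum to one, and
\[
w_{n,k}^2/p_{n,k}=v_n\pi_{n,k}M^{\beta k},\qquad p_{n,k}=(W_n^2/v_n)\,\pi_{n,k}M^{-k}.
\]
The first two claims follow from $K_np_{n,k}\le N_{n,k}\le K_np_{n,k}+1$ and (TAIL). Under the additional assumptions, $N_{n,k}\sim K_np_{n,k}$ uniformly in $k\le s_n$, and $\pi_{n,k}\to0$ for each fixed $k$. By (LIM) and (TAIL), on $A$,
\[
\sum_{k\le s_n}\pi_{n,k}M^{\beta k}V_k(\theta_{n-1})\to\Gamma,\qquad\sum_{k\le s_n}\pi_{n,k}M^{-k}C_k(\theta_{n-1})\to\kappa_C.
\]
The remaining claims follow, since $\cov(D_n|\cF_{n-1})=\sum_kw_{n,k}^2V_k(\theta_{n-1})/N_{n,k}$ when $\theta_{n-1}\in\cD$.
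\end{proof}

\section{Proofs of Theorems~\ref{thm:slow}--\ref{thm:rest}}\label{sec:ml}

We argue on $A$ and apply Proposition~\ref{prop:main}. The costs of the pilot and of the gains are $o(T_n)$, and those of finitely many steps are negligible.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $\eps_n=\eta T_n^{-\fr}$, so that $v_n=(2-2\fr)T_n\eps_n^2$. Since $M^{s_n}\asymp T_n^{\fr/\alpha}$, \eqref{eq:bias} gives $R_n=o(\eps_n)$. The identity $(1-\beta)\fr/\alpha=1-2\fr$ yields $W_n^2\asymp v_n$. Hence
\[
K_np_{n,s_n}\asymp K_nT_n^{-\fr/\alpha}\to\infty,
\]
by \eqref{eq:K} and because $\beta<2\alpha$ means $\fr<\alpha$. Lemma~\ref{le:alloc} now gives \eqref{eq:h1} and \eqref{eq:h2} with $\Gamma'=\Gamma$. Finally, for large $n$,
\[
\frac{\kappa_CW_n^2}{v_n}\le\frac{\kappa_Cw^2\kappa_s^{1-\beta}}{(1-M^{-(1-\beta)/2})^2(2-2\fr)\eta^2}\le\frac12,
\]
so $\cost_n\le(\frac12+o(1))T_n$.
\end{proof}

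\begin{proof}[Proof of Theorem~\ref{thm:crit}]
As $\alpha_k\to\alpha$, one has $s_n\sim(2\alpha)^{-1}\log_MT_n$ and $v_n\sim T_n\eps_n^2$. By \eqref{eq:bias}, $R_n=\cO(T_n^{-1/2}(\log T_n)^{7/8})=o(\eps_n)$. Here $W_n=s_n$ and $K_np_{n,s_n}=K_nM^{-s_n}/(\kappa_Cs_n)$.

For $\alpha>\frac12$ the latter tends to infinity because $M^{s_n}=T_n^{1/(2\alpha)+o(1)}$. For $\alpha=\frac12$ one has $M^{s_n}\asymp T_n(\log T_n)^{-7/4}$, and \eqref{eq:K} gives $K_np_{n,s_n}\asymp(\log T_n)^{1/4}\to\infty$. Lemma~\ref{le:alloc} yields \eqref{eq:h1} and \eqref{eq:h2} with $\Gamma'=\Gamma$. It also shows that the cost of part (b) is equivalent to $K_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
1) \emph{Convergence of the allocation.} By (LIM) and continuity, $M^{\beta k}V_k(\theta)$ and $M^{-k}C_k(\theta)$ converge to their values at $\theta^*$ uniformly in $k$, as $\theta\to\theta^*$. Also $\sigma_k\asymp M^{-\beta k/2}$ and $c_k\asymp M^k$, so $S<\infty$.

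Let $u=\min(q/2,2)$. The inequality of von Bahr and Esseen \cite{BE65} states that $\E|\sum Y_i|^u\le2\sum\E|Y_i|^u$ for independent centred $Y_i$. With (TAIL) it gives, on $\{\zeta_n\in\cD\}$,
\[
\P\bigl(M^{\beta k}\|\hat V_{n,k}-V_k(\zeta_n)\|>\eps\,\big|\,\zeta_n\bigr)\le C_\eps J_n^{1-u}.
\]
Since $\sum_ns_nJ_n^{1-u}<\infty$ and $G_n\to H^{-1}$, we obtain $\hat\sigma_{n,k}/\sigma_k\to1$ uniformly in $k\le s_n$. Hence $p_{n,k}/p_k\to1$ uniformly in $k\le s_n$, where $p_k=\sigma_k/(S\sqrt{c_k})$.

2) \emph{Bias and variance.} Let $\eps_n=T_n^{-1/2}$. By \eqref{eq:bias}, $R_n=\cO(T_n^{-a\alpha+o(1)})=o(\eps_n)$. Uniformly in $k\le s_n$ one has $K_nM^{-\beta k}/N_{n,k}=\cO(M^{(1-\beta)k/2})$, which is summable. This proves \eqref{eq:h1}. By dominated convergence,
\[
K_n\,\cov(D_n|\cF_{n-1})\to\sum_kV_k/p_k=\Gamma^*,
\]
which is \eqref{eq:h2}. Further, $\tr(H^{-1}\Gamma^*H^{-\dagger})=\sum_k\sigma_k^2/p_k=S^2$.

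3) \emph{Cost.} Part (b) and the estimates $\hat V_{n,k}$ cost
\[
K_n\sum_{k\le s_n}p_{n,k}C_k(\theta_{n-1})+\cO(J_nM^{s_n})\sim K_n,
\]
because $\sum_kp_kc_k=1$ and $J_nM^{s_n}=T_n^{a+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rest}]
Let $\eps_n=T_n^{-\alpha}$. By \eqref{eq:bias}, $R_n=o(\eps_n)$. According as $\beta<1$, $\beta=1$ or $\beta>1$, $W_n^2$ is of order $T_n^{1-\beta}$, $(\log T_n)^2$ or $1$. In each case the assumptions give $v_n=\cO(T_n^{1-2\alpha})$. Lemma~\ref{le:alloc} yields \eqref{eq:h1} and a cost of $\cO(K_n)$ for part (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Given $\eps>0$, we stop the $n$-th procedure before its cost exceeds $(1+\eps)T_n$, and return $0$ in that case. For every $x$ this changes the output with probability tending to zero, so none of the limits in the theorem is affected. The number of simulations is now bounded for each $n$. Since $H$ is known, a simulation on level $k$ amounts to an observation of $x_k+V_k^{1/2}\xi_k$.

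1) \emph{A Gaussian prior.} Under the prior $\nu$ let the $x_k$ be independent with laws $\cN(0,t_kV_k)$, where $t_k=k^{-2}M^{(\beta-2\alpha)k}$. Then $M^{\alpha k}x_k$ has covariance $\cO(k^{-2})$, so $\nu(\X)=1$.

Let $n_k$ be the number of simulations on level $k$. Every decision is a function of the seed and of earlier outcomes. Applying Bayes' formula after each simulation, we find that, given the seed and all outcomes, the $x_k$ are independent and Gaussian with covariances $V_k/(n_k+t_k^{-1})$. Hence $\theta^*(x)$ is conditionally Gaussian with covariance
\[
\Lambda_n=\sum_{k=1}^\infty\frac{H^{-1}V_kH^{-\dagger}}{n_k+t_k^{-1}}.
\]
Define $\sigma_k$ as in \eqref{eq:S}. Since $\sum_kn_kc_k\le(1+\eps)T_n$, the Cauchy-Schwarz inequality gives for every $s\in\N$
\begin{equation}\label{eq:CS}
\tr\,\Lambda_n\ge\frac{\bigl(\sum_{k\le s}\sigma_k\sqrt{c_k}\bigr)^2}{(1+\eps)T_n+\sum_{k\le s}c_k/t_k}.
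\end{equation}
We use Anderson's inequality \cite{And55}: $\P(X+y\in B)\le\P(X\in B)$ for centred Gaussian $X$, symmetric convex $B$ and all $y$.

2) \emph{Proof of \textup{(ii)}.} Here $\Lambda_n=\lambda_nH^{-1}\Gamma H^{-\dagger}$ for a scalar $\lambda_n$, and \eqref{eq:CS} reads
\[
\lambda_n\ge\frac{\kappa_Cs^2}{(1+\eps)T_n+\kappa_C\sum_{k\le s}k^2M^{2\alpha k}}.
\]
Let $\eps<1$ and $s=\lfloor\frac{1-\eps}{2\alpha}\log_MT_n\rfloor$. The sum in the denominator is $o(T_n)$, so $\lambda_n\ge c^2\eps_n^2$ for large $n$, with $c=\frac{1-\eps}{1+\eps}$. The inequalities of Anderson and Fatou give
\[
\int\liminf_{n\to\infty}\P_x\bigl(\hat\theta_n-\theta^*(x)\in\eps_nB\bigr)\,\nu(dx)\le\P(cY\in B).
\]
The left-hand side does not depend on $\eps$. As $B$ is closed, the right-hand side tends to $\P(Y\in B)$ when $\eps\downarrow0$. So the integrand is at most $\P(Y\in B)$ for some $x$.

3) \emph{Proof of \textup{(iii)}.} Fix $\tau\in(0,S^2)$. By \eqref{eq:CS} with $\eps$ small and $s$ large but fixed, $T_n\tr\,\Lambda_n\ge\tau$ for large $n$. A centred Gaussian $X$ with $\E|X|^2=\tau$ satisfies $\E|X|^4\le3\tau^2$. Hence $\E[\min(|X|^2,L)]\ge\tau-3\tau^2/L$, and by scaling the same bound holds if $\E|X|^2\ge\tau$. Anderson's inequality for balls and Fatou's lemma for bounded functions yield
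\[
\int\limsup_{n\to\infty}\E_x\bigl[\min(T_n|\hat\theta_n-\theta^*(x)|^2,L)\bigr]\,\nu(dx)\ge\tau-3\tau^2/L.
\]
Let $L\uparrow\infty$ and then $\tau\uparrow S^2$. The quantity in (iii) has $\nu$-integral at least $S^2$, so it is at least $S^2$ for some $x$.

4) \emph{Proof of \textup{(i)} and \textup{(iv)}.} In case (i) put $\eps_n=T_n^{-\fr}$. We take $\eps=1$ and assume, for a contradiction, that $\hat\theta_n-\theta^*(x)=o_P(\eps_n)$ for all $x$. Let $u$ be a unit eigenvector of $\Gamma$ with eigenvalue $\gamma>0$, and let $\X_u$ be the closed subspace of those $x\in\X$ with all $x_k\in\R u$.

For $x,x'\in\X_u$ put $d_k=\langle u,x_k'-x_k\rangle M^{\beta k/2}/\sqrt\gamma$. The likelihood ratio of the data of the $n$-th procedure is $\ell=\exp\sum_j(d_{k_j}\chi_j-\frac12d_{k_j}^2)$. Here $k_j$ is the level of the $j$-th simulation, and under $\P_x$ the variable $\chi_j$ is standard normal given the past. The martingale $\exp\sum_j(2d_{k_j}\chi_j-2d_{k_j}^2)$ has mean one, and $\sum_jc_{k_j}\le2T_n$. Therefore
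\begin{equation}\label{eq:chi}
\E_x[\ell^2]\le\exp\Bigl(2T_n\max_{k:\,c_k\le2T_n}d_k^2/c_k\Bigr).
\end{equation}
In particular, for fixed $n$ the law of the data is continuous in $x$ in total variation. As $\theta^*(\cdot)$ is continuous, the sets
\[
O_j=\bigl\{x\in\X_u:\ \P_x(|\hat\theta_n-\theta^*(x)|>\eps_n)>\tfrac12\text{ for some }n\ge j\bigr\}
\]
are open.

We show that they are dense. Fix $x\in\X_u$ and $\delta>0$, and put $c=3/|H^{-1}u|$. For large $n$ let $k(n)$ be the largest $k$ with $c\,\eps_nM^{\alpha k}\le\delta$. Obtain $x^{(n)}$ from $x$ by adding $c\,\eps_nu$ to the entry $k(n)$. Then
\[
\|x^{(n)}-x\|\le\delta,\qquad|\theta^*(x^{(n)})-\theta^*(x)|=3\eps_n,\qquad M^{k(n)}\asymp\eps_n^{-1/\alpha}.
\]
Consider \eqref{eq:chi} for $x'=x^{(n)}$. In case (iv) the exponent vanishes for large $n$, since $c_{k(n)}>2T_n$. In case (i) it is
\[
\cO\bigl(T_n\eps_n^2M^{(\beta-1)k(n)}\bigr)=\cO\bigl(T_n^{1-2\fr-(1-\beta)\fr/\alpha}\bigr)=\cO(1).
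\]
The event $E_n=\{|\hat\theta_n-\theta^*(x)|>\eps_n\}$ satisfies $\P_x(E_n)\to0$. By the Cauchy-Schwarz inequality also $\P_{x^{(n)}}(E_n)\to0$. Outside $E_n$ one has $|\hat\theta_n-\theta^*(x^{(n)})|\ge2\eps_n$. So $x^{(n)}\in O_j$ for large $n$, and $O_j$ is dense.

By Baire's theorem some $x$ lies in all $O_j$, which contradicts the assumption.\qed

\section{Proof of Proposition~\ref{prop:RP}}\label{sec:RP}

Let $X_0=0$ and $X_n=(1-\gamma_n)X_{n-1}+\gamma_nD_n$. The numbers $x_n=\E[X_n^2]/\delta_n^2$ satisfy
\[
x_n=(1-(2+o(1))\gamma_n)x_{n-1}+\gamma_nx_n'\quad\text{with }x_n'\asymp1.
\]
Hence $x_n\asymp1$. As $X_n$ is Gaussian and $\delta_n$ decays polynomially, $X_n\to0$ almost surely. The difference $u_n=\theta_n-X_n$ solves $u_n=(1-\gamma_n)u_{n-1}+\gamma_ng(X_{n-1}+u_{n-1})$. So $u_n\ge0$ and
\[
(1-\gamma_n)u_{n-1}+\gamma_ng(X_{n-1})\le u_n\le(1-\tfrac12\gamma_n)u_{n-1}+\tfrac12\gamma_n|X_{n-1}|.
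\]
The upper bound gives $u_n\to0$, and hence $\theta_n\to0$. Let $I_n=\N\cap[n/2,3n/4]$. The lower bound and the monotonicity of $(\gamma_n)$ give, for large $n$,
\[
\sum_{n/2\le k\le n}u_k\ge\sum_{j\in I_n}g(X_{j-1})\,\gamma_j\sum_{k=j}^n(1-\gamma_j)^{k-j}\ge\frac12\sum_{j\in I_n}g(X_{j-1}),
\]
where we used $n\gamma_n\to\infty$.

Let $Y_n$ be the proportion of indices $j\in I_n$ with $X_{j-1}\ge\delta_n$, and let $\bar X_n$ be the weighted average of $X_1,\dots,X_n$. Since $b_k/\bar b_n\asymp1/n$ for $n/2\le k\le n$, there is $c_1>0$ with
\[
\bar\theta_n\ge\bar X_n+c_1g(\delta_n)Y_n.
\]
Uniformly in $j\in I_n$ one has $\delta_{j-1}\asymp\delta_n$. Thus $\E[Y_n]\ge2c_2$ for some $c_2>0$, and $\P(Y_n\ge c_2)\ge c_2$. The events $\{Y_n\ge c_2\}$ and $\{\bar X_n\ge0\}$ are increasing in the independent variables $D_1,\dots,D_n$. By Harris' inequality \cite{Har60} they are positively correlated, so their intersection has probability at least $c_2/2$.\qed

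\appendix
\section{The martingale CLT on an event}

The following is a variant of the classical martingale central limit theorem \cite[Chapter 3]{HH80}. We include a proof because the hypotheses are only assumed on an event.

\begin{lemma}\label{le:clt}
Let $(X_k)$ be martingale differences with finite conditional second moments, and let $a_n\to\infty$. Suppose that on $A$, in probability, $a_n^{-2}\sum_{k\le n}\cov(X_k|\cF_{k-1})$ tends to a deterministic $\Gamma$ and, for all $\eps>0$,
\[
a_n^{-2}\sum_{k\le n}\E[\1_{\{|X_k|>\eps a_n\}}|X_k|^2|\cF_{k-1}]\to0.
\]
Then $a_n^{-1}\sum_{k\le n}X_k\Rightarrow\cN(0,\Gamma)$ on $A$.
\end{lemma}

\begin{proof}
Fix $u\in\R^d$ and put $c=\langle u,\Gamma u\rangle$. Suppressing $n$, let $x_k=\langle u,X_k\rangle/a_n$, $v_k=\E[x_k^2|\cF_{k-1}]$ and $l_k=\E[\1_{\{|x_k|>\eta_n\}}x_k^2|\cF_{k-1}]$. Here $\eta_n\to0$ so slowly that $\P(A\cap\{\sum_{k\le n}l_k>\eta_n\})\to0$.

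Replace $x_k$, $v_k$ and $l_k$ by zero from the first $k$ onwards for which $\sum_{j\le k}v_j>c+1$ or $\sum_{j\le k}l_j>\eta_n$. This modification is predictable. On $A$ it takes effect up to time $n$ with probability tending to zero.

The variables $\mathcal E_k=\exp\sum_{j\le k}(ix_j+v_j/2)$ are bounded by $e^{(c+1)/2}$. Taylor's formula gives
\[
\bigl|\E[\mathcal E_k-\mathcal E_{k-1}|\cF_{k-1}]\bigr|\le C(\eta_nv_k+l_k+v_k^2).
\]
As $v_k\le\eta_n^2+\eta_n$, these bounds sum to $\cO(\eta_n)$. For fixed $m$ and $B\in\cF_m$ we get $\E[\1_B\mathcal E_n]=\E[\1_B\mathcal E_m]+o(1)\to\P(B)$. By boundedness and approximation in $L^1$ this extends to all events $B$. For $B=A$ it says that $\E[\exp(i\langle u,\sum_{k\le n}X_k\rangle/a_n)\,|A]\to e^{-c/2}$.
\end{proof}

\end{document}
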